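\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=24mm, bottom=25mm, left=23mm, right=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{problem}[theorem]{\bf Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\Search{\mathsf{Search}}
\def\opt{\mathrm{opt}}

\title{\vspace{-0.9cm} Set covers with few red elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Red-Blue Set Cover problem asks to cover all blue elements by some of $m$ given sets, while covering as few red elements as possible. Chlamt\'a\v{c}, Makarychev and Makarychev's co-author Vakilian approximated it within $\tilde O(m^{1/3})$, and showed that a ratio of $m^{1/4-\eps}$ would refute the Dense versus Random conjecture for hypergraphs. We close this gap for instances in which every set has $m^{o(1)}$ red elements, a class containing the conjecturally hard instances. For these we achieve the ratio $m^{1/4+\eps}$, up to a factor logarithmic in the number of blue elements. For unrestricted instances, we prove that the exponent $1/3$ can be lowered by an absolute constant.
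\end{abstract}

\section{Introduction}

An instance of \emph{Red-Blue Set Cover} consists of some red elements, $k\geq 2$ blue elements, and a family $U$ of $m$ sets of elements. The task is to choose a subfamily which covers every blue element and as few red elements as possible. This problem was introduced by Carr, Doddi, Konjevod and Marathe \cite{CDKM}. It is the same as finding a satisfying assignment of minimum weight for a monotone AND-OR-AND circuit, which makes it the first level above Set Cover in a hierarchy of covering problems. It is also much harder than Set Cover, since a red element is paid for only once, however many chosen sets contain it. In particular, it inherits the almost polynomial inapproximability of Label Cover \cite{CDKM,DS}.

For a long time, the best approximation ratio in terms of $m$ was $O(\sqrt{m\log k})$, see \cite{Peleg}. Chlamt\'a\v{c}, Makarychev and Vakilian \cite{CMV} improved this to $\tilde O(m^{1/3})$, where the tilde hides logarithms of the size of the input. As far as we know, their exponent has not been improved since, even when the number of red elements in each set is bounded by a large constant.

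The strongest evidence of hardness comes from \emph{Minimum $k$-Union}, the problem of choosing $k$ out of $m$ sets with smallest union. Chlamt\'a\v{c}, Dinitz and Makarychev \cite{CDM} gave an $O(m^{1/4+\eps})$-approximation for this problem. They also formulated the Hypergraph Dense versus Random conjecture, and deduced from it that for every $\eps>0$ there is a constant $r$ such that the ratio $m^{1/4-\eps}$ cannot be achieved in polynomial time, even if all sets have size $r$. The following reduction from \cite{CMV} transfers this barrier to our problem.

\begin{proposition}[\cite{CMV}]\label{prop:hard}
Suppose that Red-Blue Set Cover has a polynomial time $\alpha$-approximation on instances with at most $m$ sets, at most $m$ blue elements, and at most $r$ red elements in each set. Then Minimum $k$-Union has a randomized polynomial time $O(\alpha\log^2m)$-approximation on instances with $m$ sets of size at most $r$.
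\end{proposition}

Hence, assuming the conjecture for randomized algorithms, the best possible exponent for Red-Blue Set Cover lies between $1/4$ and $1/3$. Our main result shows that it is $1/4$ as long as the sets do not have polynomially many red elements. No restriction is placed on their blue elements.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a constant $C=O(1/\eps)$ and a deterministic polynomial time algorithm which approximates Red-Blue Set Cover within a factor of $O_\eps(r^{C}m^{1/4+\eps}\log k)$, where $r\geq 1$ is an upper bound on the number of red elements in a set.
\end{theorem}

Theorem \ref{thm:main} gives nothing when $r$ is a large power of $m$. However, its proof can be combined with an argument in the spirit of \cite{CMV} to get below the exponent $1/3$ on every instance.

\begin{theorem}\label{thm:general}
There is a deterministic polynomial time algorithm which approximates Red-Blue Set Cover within a factor of $O(m^{1/3-c}\log k)$, where $c=1/4000$.
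\end{theorem}

\noindent
We have not tried to optimize $c$. For unrestricted $r$ we do not determine the correct exponent, and we return to this question in the concluding remarks.

Our proofs use very little about the blue elements. Call $g:2^U\to\mathbb{R}_{\geq 0}$ a \emph{value function} if it is monotone and submodular, and $g(\emptyset)=0$. We assume that $g$ is given by an oracle. The number of blue elements covered by a subfamily is one example.

\begin{corollary}\label{cor:submodular}
Let $g$ be an integer valued value function with $g(U)=k\geq 2$. Then the bounds of Theorems~\ref{thm:main} and~\ref{thm:general} also hold for the problem of finding $X\subset U$ with $g(X)=k$ which covers the fewest red elements.
\end{corollary}

For example, this includes the partial version of Red-Blue Set Cover, in which only a prescribed number of blue elements have to be covered.

The idea behind our algorithm resembles one in the work of Janzer, Sudakov and Tomon \cite{JST} on small subgraphs of large average degree. They find such a subgraph inside the union of many copies of a tree, all having the same leaves. Their tree is \emph{balanced} in the sense of Bukh and Conlon \cite{BC}, meaning that no part of it has a smaller ratio of edges to vertices than the whole, and this forces the union to be dense. Caterpillars with fixed leaves were used earlier for algorithmic purposes by Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan \cite{BCCFV}, and then in \cite{CDM}. In all of these papers, the shape of the tree is fixed in advance by the density. We instead allow all trees of bounded depth, and impose the balancedness on the family of sets that the tree produces.

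\section{Set covers with few red elements}

This section contains the proofs of all our results. For $u\in U$, let $R(u)$ be the set of red elements of $u$. For $X\subset U$, let $R(X)=\bigcup_{u\in X}R(u)$, and let $d_X(v)$ be the number of members of $X$ containing the red element $v$. By the usual greedy argument, it is enough to find a family $X$ for which $|R(X)|/g(X)$ is nearly minimal. Here is a sketch of how we do this.

Let $P$ be an optimal family, which is unknown to the algorithm. Fix a few members of $U$ as leaves, and consider the sets which can serve as the root of a given tree with these leaves in the incidence graph of sets and red elements. This produces polynomially many families $W$, so the algorithm can try them all. We say that $W$ is $t$-balanced if none of these families inside $W$ has a much larger value of $|P\cap W|/|W|^t$. Letting $t$ grow from $0$ to $1$, we obtain a nested sequence of balanced families. A short calculation shows that the geometric mean of the ratios $|W|/|P\cap W|$ along this sequence is at most about $m^{1/4}$, the exponent being the maximum of $t(1-t)$.

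In each family of the sequence, there are few red elements of large degree. We pay for these once, as was done for the whole family $U$ in \cite{CDM}, and spread their cost over many sets found further down. A red element which is never paid for has small degree in every family of the sequence. Using balancedness, we show that it then has small degree in $P$ as well. Since $R(P)$ is small, a typical member of $P$ contains very few such elements.

\subsection{Preliminaries}

From now on, $m$ is an upper bound on $|U|$, and $\ell=1+\log_2m$. We assume that $m$ is sufficiently large, as otherwise we can examine all subfamilies. For completeness, we begin with the reduction.

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Let $\opt$ be the size of the smallest union of $k$ sets, and colour all elements red. We choose sets in rounds. Suppose that $k'\geq 1$ more sets are needed. Among the sets not yet chosen, there are $k'$ whose union has size at most $\opt$. Create $k'$ blue elements, and add $\tau=\lceil 3\ln m\rceil$ of them, sampled independently and uniformly, to each set not yet chosen. With probability at least $1-k'e^{-\tau}\geq 1-m^{-2}$, those $k'$ sets cover all blue elements. In this case the algorithm returns a cover with at most $\alpha\cdot\opt$ red elements, and any cover has at least $k'/\tau$ members. Choose all of them, or $k'$ of them if there are more. After $O(\log^2m)$ rounds we have $k$ sets.
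\end{proof}

\begin{lemma}\label{lem:harmonic}
Given at most $m$ non-negative numbers with sum $\Sigma>0$, one of them, say $x>0$, has the property that at least $\Sigma/(\ell x)$ of the numbers are at least $x$.
\end{lemma}

\begin{proof}
If the numbers are $x_1\geq x_2\geq\dots$, then $\Sigma\leq(1+\ln m)\max_i ix_i\leq \ell\max_i ix_i$.
\end{proof}

Let $f$ be a value function. For $A\subset U$, put $f_A(X)=f(A\cup X)-f(A)$, which is again a value function. For a set $Z$ of red elements, define the \emph{price} of $X\subset U$ as
$$\pi_{Z,f}(X)=\frac{|R(X)\setminus Z|}{f(X)},$$
where the price is infinite if $f(X)=0$. We think of $Z$ as the set of elements already paid for. A non-empty family $P$ is \emph{$\beta$-rich} for $f$ if $f(X)\geq\beta|X|$ for every $X\subset P$. By monotonicity, we then have $f(X)\geq\beta|X\cap P|$ for every $X\subset U$.

\begin{lemma}\label{lem:rich}
Let $g$ be a value function and let $g(X)>0$. Then there are $\beta>0$ and a $\beta$-rich family $P$ such that $\frac{|R(P)|}{\beta|P|}\leq\ell\cdot\pi_{\emptyset,g}(X)$.
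\end{lemma}

\begin{proof}
Write $X=\{u_1,\dots,u_h\}$ and $x_i=g(\{u_1,\dots,u_i\})-g(\{u_1,\dots,u_{i-1}\})$. These numbers add up to $g(X)$, and submodularity gives $g(Y)\geq\sum_{u_i\in Y}x_i$ for every $Y\subset X$. Let $\beta$ be the number provided by Lemma \ref{lem:harmonic}, and take $P=\{u_i:x_i\geq\beta\}$.
\end{proof}

Suppose that a subroutine assigns a family $X(A)\subset U$ to every $A\subset U$. Its \emph{greedy sequence} for $f$ starts with $A_0=\emptyset$, and continues with $A_{i+1}=A_i\cup X(A_i)$ as long as $f_{A_i}(X(A_i))>0$. It has at most $m+1$ terms. The next lemma allows us to pay for some red elements in advance.

\begin{lemma}\label{lem:greedy}
Let $P$ be $\beta$-rich for $f$, let $Z\subset Z'$ be sets of red elements, and let $\sigma>0$. Suppose that every term $A$ of a greedy sequence for $f$ satisfies
$$\pi_{Z,f}(A)>\sigma+\frac{4|Z'\setminus Z|}{\beta|P|}.$$
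Then there is a term $A$ with $\pi_{Z',f_A}(X(A))>\sigma$, and a family $P'\subset P$ of size at least $|P|/2$ which is $\frac{\beta}{2}$-rich for $f_A$.
\end{lemma}

\begin{proof}
Let $A$ be the first term with $\pi_{Z',f_A}(X(A))>\sigma$. It exists because this price is infinite for the last term. Summing over the earlier steps, we get $|R(A)\setminus Z'|\leq\sigma f(A)$. Thus $f(A)<\beta|P|/4$, as otherwise $A$ would violate the assumption.

Let $Y\subset P$ be maximal subject to $f_A(Y)\leq\beta|Y|/2$. Then $\beta|Y|\leq f(Y)\leq f(A)+\beta|Y|/2$, so $|Y|<|P|/2$. For non-empty $X\subset P\setminus Y$, submodularity and the maximality of $Y$ give
$$f_A(X)\geq f_A(X\cup Y)-f_A(Y)>\beta|X|/2.$$
Hence we can take $P'=P\setminus Y$.
\end{proof}

The last lemma of this subsection is needed only for Theorem \ref{thm:general}. Given $H\subset U$ and a rational $\mu>0$, a family $X\subset H$ minimizing $|R(X)|-\mu|X|$ can be found in polynomial time by a minimum cut computation~\cite{Rhys}.

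\begin{lemma}\label{lem:cut}
Let $X\subset H$ minimize $|R(X)|-\mu|X|$, and let $Q\subset H$ satisfy $|R(Q)|\leq\mu|Q|/2$. Then $|R(X)|\leq\mu|H|$ and $|X\cap Q|\geq|Q|/2$.
\end{lemma}

\begin{proof}
Comparing $X$ with $\emptyset$ gives $|R(X)|\leq\mu|X|$. Comparing it with $X\cup Q$ gives $\mu|Q\setminus X|\leq|R(Q)|\leq\mu|Q|/2$.
\end{proof}

\subsection{Balanced families}

Fix a positive integer $N$, and set $\delta=\frac{1}{4N^2}$ and $M=\frac{2}{\delta}=8N^2$. We first describe the families which the algorithm examines.

\begin{definition}\label{def:families}
For $W,W'\subset U$ and positive integers $D,D',j$, let $T(W,W',D,D',j)$ be the family of those $u\in W$ which contain at least $j$ red elements $v$ with $d_W(v)\leq D$ and $d_{W'}(v)\geq D'$. Let $\cF_0$ consist of $U$ and all one-member subfamilies of $U$. Let $\cF_{h+1}$ consist of the members of $\cF_h$ and all families $T(W,W',D,D',j)$ with $W,W'\in\cF_h$. Finally, put $\cF=\cF_{M^N}$.
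\end{definition}

Every member of $T(W,W',D,D',j)$ lies in $W$ and is joined through a red element to a member of $W'$. Unfolding this, the members of a family in $\cF_h$ are the roots of images of one tree in the incidence graph, and these images agree on the leaves prescribed by the one-member families. The parameters $D,D'$ and $j$ filter the roots according to degrees.

It suffices to consider $D,D'\leq m+1$ and $j\leq n+1$, where $n$ is the number of red elements. So for fixed $N$, the collection $\cF$ has polynomial size and can be computed in polynomial time.

A \emph{pair} is $(W,P)$ with $\emptyset\neq P\subset W\subset U$. For $0\leq t\leq 1$, let
$$\phi_t(W,P)=\frac{|P|}{|W|^t}.$$

\begin{definition}
A pair $(W,P)$ is \emph{$t$-balanced in $\cF_h$} if $\phi_t(W',P\cap W')\leq m^{\delta}\phi_t(W,P)$ holds for every $W'\in\cF_h$ with $W'\subset W$ and $P\cap W'\neq\emptyset$.
\end{definition}

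Observe that every pair is $0$-balanced. We need pairs which are balanced with respect to trees much deeper than the ones defining them.

\begin{lemma}\label{lem:balanced}
Let $(W,Q)$ be a pair with $W\in\cF_h$, let $0\leq t\leq 1$, and let $L$ be a positive integer. Then there are an integer $h'$ with $h\leq h'\leq h+(M-1)L$ and a family $W'\in\cF_{h'}$ with $W'\subset W$, such that $(W',Q\cap W')$ is a pair which is $t$-balanced in $\cF_{h'+L}$, and $\phi_t(W',Q\cap W')\geq\phi_t(W,Q)$.
\end{lemma}

\begin{proof}
If $(W,Q)$ is not $t$-balanced in $\cF_{h+L}$, replace it by a pair $(W',Q\cap W')$ witnessing this, replace $h$ by $h+L$, and repeat. Each step multiplies $\phi_t$ by more than $m^\delta$, while $m^{-1}\leq\phi_t\leq m$ for every pair. So there are at most $M-1$ steps.
\end{proof}

The following lemma is where the exponent $1/4$ comes from.

\begin{lemma}\label{lem:quarter}
Let $(W_s,P_s)$, $1\leq s\leq N+1$, be pairs such that $W_1\supset\dots\supset W_{N+1}$ and $|W_{N+1}|=1$. Suppose that $\phi_{s/N}(W_{s+1},P_{s+1})\leq m^\delta\phi_{s/N}(W_s,P_s)$ for $1\leq s\leq N$. Then
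$$\prod_{s=1}^N\left(\frac{|W_s|}{|P_s|}\right)^{1/N}\leq m^{\frac14+N\delta}.$$
\end{lemma}

\begin{proof}
Write $|W_s|=m^{x_s}$ and $|W_s|/|P_s|=m^{\lambda_s}$. Then $1\geq x_1\geq\dots\geq x_{N+1}=0$ and $\lambda_{N+1}=0$. The assumption says that $\lambda_s-\lambda_{s+1}\leq(1-\frac sN)(x_s-x_{s+1})+\delta$. Therefore,
$$\frac1N\sum_{s=1}^N\lambda_s=\sum_{s=1}^N\frac sN(\lambda_s-\lambda_{s+1})\leq\sum_{s=1}^N\frac sN\left(1-\frac sN\right)(x_s-x_{s+1})+N\delta\leq\frac14+N\delta.\qedhere$$
\end{proof}

\subsection{Counting red elements}

Now we compare the degrees of a red element in a balanced pair $(W,P)$ and in a smaller pair $(W',P')$. We show that for most red elements, the drop in the degree from $P$ to $P'$ is controlled by the drop from $W$ to $W'$. The reason is that otherwise, extending the tree behind $W'$ by a path of length two would destroy the balancedness of $(W,P)$.

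\begin{lemma}\label{lem:degrees}
Let $a,\Lambda\geq 1$, and suppose that every member of $U$ has at most $w=\Lambda a$ red elements. Let $(W,P)$ be $t$-balanced in $\cF_{h+1}$, and let $(W',P')$ be a pair with $W'\subset W$ and $P'\subset P$, where $W,W'\in\cF_h$. Call $v\in R(P')$ \emph{exceptional} if
$$\frac{d_P(v)}{d_{P'}(v)}>m^{2\delta}\Lambda\cdot\frac{\phi_t(W,P)}{\phi_t(W',P')}\cdot\left(\frac{d_W(v)}{d_{W'}(v)}\right)^t.$$
Then fewer than $|P'|/4$ members of $P'$ contain at least $a$ exceptional elements.
\end{lemma}

\begin{proof}
Write $B=m^{2\delta}\Lambda\,\phi_t(W,P)/\phi_t(W',P')$. If the conclusion fails, then the sum of $d_{P'}(v)$ over the exceptional elements is at least $a|P'|/4$. Sort these elements into at most $\ell^2$ classes according to the dyadic intervals containing $d_W(v)$ and $d_{W'}(v)$. We find powers of two $D,D'$ and a set $S_0$ of exceptional elements such that
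$$\frac D2\leq d_W(v)<D\quad\text{and}\quad D'\leq d_{W'}(v)<2D'\quad\text{for all }v\in S_0,\qquad\sum_{v\in S_0}d_{P'}(v)\geq\frac{a|P'|}{4\ell^2}.$$

Let $S\supset S_0$ be the set of all red elements with $d_W(v)\leq D$ and $d_{W'}(v)\geq D'$. Counting incidences with $W'$ shows that $|S|\leq w|W'|/D'$. Hence,
$$\sum_{u\in W}|R(u)\cap S|\leq E:=w|W'|\frac{D}{D'}.$$
On the other hand, since the elements of $S_0$ are exceptional,
$$\sum_{u\in P}|R(u)\cap S|\geq\sum_{v\in S_0}d_P(v)\geq E':=B\left(\frac{D}{4D'}\right)^t\frac{a|P'|}{4\ell^2}.$$
By Lemma \ref{lem:harmonic}, there is an integer $1\leq j\leq w$ such that at least $E'/(\ell j)$ members of $P$ contain at least $j$ elements of $S$. Consider $W''=T(W,W',D,D',j)\in\cF_{h+1}$. We have $W''\subset W$, $|W''|\leq E/j$ and $|P\cap W''|\geq E'/(\ell j)$. Using $j^{1-t}\leq w^{1-t}$, we get
$$\phi_t(W'',P\cap W'')\geq\frac{E'}{\ell w^{1-t}E^t}\geq\frac{Ba}{16\ell^3w}\,\phi_t(W',P')=\frac{m^{2\delta}}{16\ell^3}\,\phi_t(W,P).$$
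As $m$ is large, this is more than $m^\delta\phi_t(W,P)$, a contradiction.
\end{proof}

\subsection{Piecing the families together}

We are ready to describe the algorithm. For $0\leq i\leq N$, the procedure $\Search_i(W,Z,f)$ takes a non-empty family $W$, a set $Z$ of red elements and a value function $f$, and returns a subfamily of $W$.
\begin{itemize}
\item $\Search_0(W,Z,f)$ returns a one-member subfamily of $W$ of smallest price $\pi_{Z,f}$.
\item For $i\geq 1$, $\Search_i(W,Z,f)$ goes through all non-empty $W'\in\cF$ with $W'\subset W$ and all integers $1\leq D\leq m+1$. It sets $Z'=Z\cup\{v:d_{W'}(v)\geq D\}$, and computes the greedy sequence for $f$ of the subroutine
$$X(A)=\Search_{i-1}(W',Z',f_A).$$
Among the terms of all these sequences, it returns one of smallest price $\pi_{Z,f}$.
\end{itemize}
Each call makes at most $|\cF|(m+1)^2$ calls of the next procedure, so for fixed $N$ the running time is polynomial. Multiplying $f$ by a positive constant does not affect the output. Both of our theorems will follow from the next lemma.

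\begin{lemma}\label{lem:main}
Let $m$ be sufficiently large in terms of $N$, let $\rho>0$ and $\Lambda\geq 1$, and let $P$ be $1$-rich for the value function $g$. Suppose that
\begin{enumerate}
\item every member of $U$ has at most $\Lambda\max(1,\rho)$ red elements, and \label{cond:1}
\item $\rho\geq m^{\frac14+\frac2N}\Lambda^{N+1}\cdot\frac{|R(P)|}{|P|}$. \label{cond:2}
\end{enumerate}
Then the output $X$ of $\Search_N(U,\emptyset,g)$ satisfies $\pi_{\emptyset,g}(X)\leq 2^N(N+5)\rho$.
\end{lemma}

\begin{proof}
Let $a=\max(1,\rho)$ and $w=\Lambda a$. Put $\sigma_N=2^N(N+1)\rho$ and $\sigma_{s-1}=\sigma_s+2^{s+1}\rho$ for $1\leq s\leq N$, so that $\sigma_0\leq 2^N(N+5)\rho$. Suppose that the output has price more than $\sigma_0$. We will follow a chain of unsuccessful calls down to $\Search_0$, and reach a contradiction there.

Define the \emph{load} of $u\in P$ as $\sum_{v\in R(u)}1/d_P(v)$. The loads add up to $|R(P)|$. So the family $Q_0$ of members of $P$ with load at most $2|R(P)|/|P|$ has size at least $|P|/2$.

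Let $L_s=M^{N-s}$. For $0\leq s\leq N$, we construct a pair $(W_s,P_s)$, a family $Q_s\subset P_s$, an integer $h_s$, a set $Z_s$ of red elements and a value function $f_s$ with the following properties.
\begin{itemize}
\item[(a)] $W_s\in\cF_{h_s}$, $h_s+L_s\leq M^N$, and $(W_s,P_s)$ is $\frac sN$-balanced in $\cF_{h_s+L_s}$.
\item[(b)] $|Q_s|\geq|P_s|/4$, and $Q_s$ is $2^{-s}$-rich for $f_s$.
\item[(c)] The output of $\Search_{N-s}(W_s,Z_s,f_s)$ has price $\pi_{Z_s,f_s}$ more than $\sigma_s$.
\end{itemize}
For $s=0$, take $W_0=U$, $P_0=P$, $h_0=0$, $Z_0=\emptyset$ and $f_0=g$.

Let $1\leq s\leq N$, and suppose that step $s-1$ is complete. Apply Lemma \ref{lem:balanced} to $(W_{s-1},Q_{s-1})$ with $t=s/N$ and $L=L_s$. This gives $h_s\geq h_{s-1}$, $W_s\subset W_{s-1}$ and $P_s=Q_{s-1}\cap W_s$ with
\begin{equation}\label{eq:depth}
h_s+L_s\leq h_{s-1}+L_{s-1},
\end{equation}
and (a) holds. Moreover, $\phi_{s/N}(W_s,P_s)\geq\frac14\phi_{s/N}(W_{s-1},P_{s-1})$, or equivalently,
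\begin{equation}\label{eq:score}
\frac{\phi_{(s-1)/N}(W_{s-1},P_{s-1})}{\phi_{(s-1)/N}(W_s,P_s)}\leq 4\left(\frac{|W_{s-1}|}{|W_s|}\right)^{1/N}.
\end{equation}
Next, let
\begin{equation}\label{eq:buy}
Z_s=Z_{s-1}\cup\left\{v:\ d_{W_s}(v)\geq\frac{w}{\rho}\cdot\frac{|W_s|}{|P_s|}\right\}.
\end{equation}
By condition \ref{cond:1}, we have $|Z_s\setminus Z_{s-1}|\leq\rho|P_s|$. The call $\Search_{N-s+1}(W_{s-1},Z_{s-1},f_{s-1})$ considers the choice $W'=W_s$ and $Z'=Z_s$. So by (c), all terms of the corresponding greedy sequence have price more than $\sigma_{s-1}=\sigma_s+2^{s+1}\rho$. Apply Lemma \ref{lem:greedy} to $P_s$ with $\beta=2^{-(s-1)}$ and $\sigma=\sigma_s$. We obtain a term $A$ such that (c) holds for $f_s=(f_{s-1})_A$, and a family $P_s'\subset P_s$ of size at least $|P_s|/2$ which is $2^{-s}$-rich for $f_s$.

By (\ref{eq:depth}), both $W_{s-1}$ and $W_s$ belong to $\cF_{h_{s-1}+L_{s-1}-1}$. So Lemma \ref{lem:degrees} applies to $(W_{s-1},P_{s-1})$ and $(W_s,P_s)$ with $t=(s-1)/N$. Call its exceptional elements \emph{$s$-exceptional}, and let $Q_s$ consist of the members of $P_s'$ which contain fewer than $a$ of them. Then (b) holds, and step $s$ is complete.

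Note that $Q_0\supset P_1\supset Q_1\supset\dots\supset P_N\supset Q_N\neq\emptyset$. Fix $u\in Q_N$, and set $W_{N+1}=P_{N+1}=\{u\}$. By (a) and (\ref{eq:depth}), the pairs $(W_s,P_s)$ with $1\leq s\leq N+1$ satisfy the assumptions of Lemma \ref{lem:quarter}.

Call $v\in R(u)\setminus Z_N$ \emph{ordinary} if it is not $s$-exceptional for any $s$. For such $v$, inequality (\ref{eq:score}) gives
$$\frac{d_{P_{s-1}}(v)}{d_{P_s}(v)}\leq 4m^{2\delta}\Lambda\left(\frac{|W_{s-1}|}{|W_s|}\right)^{1/N}\left(\frac{d_{W_{s-1}}(v)}{d_{W_s}(v)}\right)^{(s-1)/N}\qquad(1\leq s\leq N).$$
Multiply these $N$ inequalities and use $d_{P_N}(v)\leq d_{W_N}(v)$. Each of $d_{W_1}(v),\dots,d_{W_N}(v)$ ends up with exponent $1/N$, so
$$d_P(v)\leq(4m^{2\delta}\Lambda)^N\,m^{1/N}\prod_{s=1}^Nd_{W_s}(v)^{1/N}.$$
Since $v\notin Z_N$, we can bound each $d_{W_s}(v)$ by (\ref{eq:buy}). Lemma \ref{lem:quarter} and $N\delta=\frac{1}{4N}$ then yield
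$$d_P(v)\leq 4^Nm^{\frac14+\frac{7}{4N}}\Lambda^N\cdot\frac{w}{\rho}.$$
The load of $u$ is at most $2|R(P)|/|P|$. Hence, by condition \ref{cond:2}, the number of ordinary elements is at most
$$4^Nm^{\frac14+\frac{7}{4N}}\Lambda^N\cdot\frac w\rho\cdot\frac{2|R(P)|}{|P|}\leq 2\cdot4^Nm^{-\frac{1}{4N}}\cdot\frac{w}{\Lambda}<a.$$

Thus $R(u)\setminus Z_N$ is covered by $N+1$ sets, each of size less than $a$. If $\rho\leq 1$, all of these sets are empty. Otherwise $a=\rho$, so in both cases $|R(u)\setminus Z_N|\leq(N+1)\rho$. By (b), we have $f_N(\{u\})\geq 2^{-N}$. Therefore $\pi_{Z_N,f_N}(\{u\})\leq\sigma_N$, which contradicts (c) for $s=N$.
\end{proof}

\subsection{Completing the proofs}

For a value function $g$ which is not identically zero, let $\pi^*$ be the minimum of $\pi_{\emptyset,g}(X)$ over all $X\subset U$. We first show how to approximate $\pi^*$. If $\pi^*=0$, then by submodularity some one-member family has price $0$, and this is easy to check. So we assume that $\pi^*>0$. By Lemma \ref{lem:rich}, after scaling $g$ we can fix a $1$-rich family $P$ such that, with $p=|P|$ and $y=|R(P)|$,
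\begin{equation}\label{eq:planted}
0<y/p\leq\ell\pi^*.
\end{equation}
The scaling is used only in the analysis.

\begin{theorem}\label{thm:price1}
For every fixed $N$, if each member of $U$ has at most $r$ red elements, then a family of price $O_N(\ell\, r^{N+1}m^{\frac14+\frac2N})\pi^*$ can be found in polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:main} with $\Lambda=r$ and $\rho=m^{\frac14+\frac2N}r^{N+1}y/p$, and use (\ref{eq:planted}).
\end{proof}

For unrestricted instances, we first pay for red elements of large degree in order to shrink the sets. If they become small, then Lemma \ref{lem:main} applies. If they do not, then the sets containing a suitable red element already give a good solution. Restricting to the sets through one red element is the approach of \cite{CMV}.

\begin{theorem}\label{thm:price2}
A family of price $O(\ell^3m^{\frac13-\frac1{3600}})\pi^*$ can be found in polynomial time.
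\end{theorem}

\begin{proof}
Let $N=48$, $\gamma=\frac{1}{1200}$ and $\theta=\frac{1-\gamma}{3}$, and note that $\theta>\frac14+\frac2N+(N+1)\gamma$. By trying all possibilities, we may assume that the integers $p$ and $y$ are known. Let $\rho=m^\theta y/p$ and $w_i=y/2^i$. Let $I\geq 0$ be the smallest integer with $w_I\leq m^\gamma\rho$. As $\rho\geq y/m$, we have $I\leq\ell$.

Put $Y_0=\emptyset$ and $U_0=\{u\in U:|R(u)|\leq y\}$, so that $P\subset U_0$. For $0\leq i<I$, define
$$Y_{i+1}=Y_i\cup\left\{v:\ d_{U_i}(v)\geq\frac{mw_i}{\rho p}\right\},\qquad U_{i+1}=\{u\in U_i:\ |R(u)\setminus Y_{i+1}|\leq w_{i+1}\}.$$
Every member of $U_i$ has at most $w_i$ red elements outside $Y_i$, so $|Y_{i+1}\setminus Y_i|\leq\rho p$. Hence $Y=Y_I$ has size at most $\ell\rho p$.

Given $A\subset U$, let $X(A)$ be a family of smallest price $\pi_{Y,g_A}$ among the following candidates.
\begin{itemize}
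\item[(i)] If $U_I\neq\emptyset$, the output of $\Search_N(U_I,\emptyset,g_A)$ in the instance with family $U_I$ and with the red elements of $Y$ deleted.
\item[(ii)] For every $i<I$, every red element $v$ and every integer $1\leq q\leq m$, a minimizer of $|R(X)|-\frac{2y}{q}|X|$ among the subfamilies of $H_{i,v}=\{u\in U_i:v\in R(u)\}$.
\end{itemize}
We compute the greedy sequence of this subroutine for $g$, and return a term of smallest price $\pi_{\emptyset,g}$. Let $\sigma=C_0\ell^2\rho$, where $C_0$ is a large absolute constant. We claim that the output has price at most $\sigma+4\ell\rho$, which suffices by (\ref{eq:planted}).

Suppose not. By Lemma \ref{lem:greedy} with $Z=\emptyset$ and $Z'=Y$, there is a term $A$ for which all candidates have price more than $\sigma$, and a family $P'\subset P$ of size at least $p/2$ which is $\frac12$-rich for $g_A$.

First, assume that $|P'\cap U_I|\geq p/4$. In the instance from (i), every set has at most $m^\gamma\rho$ red elements, and $P'\cap U_I$ is $1$-rich for $2g_A$. Also, $\rho\geq m^{\frac14+\frac2N+(N+1)\gamma}\cdot 4y/p$ for large $m$. So Lemma \ref{lem:main} with $\Lambda=m^\gamma$ shows that candidate (i) has price at most $2^{N+1}(N+5)\rho\leq\sigma$, a contradiction.

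Otherwise, there is some $i<I$ such that $P''=P'\cap(U_i\setminus U_{i+1})$ has size at least $p/(4\ell)$. Each member of $P''$ has more than $w_i/2$ red elements outside $Y_{i+1}$, and all of these lie in $R(P)$. Hence some $v\notin Y_{i+1}$ satisfies
$$q:=|P''\cap H_{i,v}|\geq\frac{pw_i}{8\ell y}.$$
Since $v\notin Y_{i+1}$, we have $|H_{i,v}|<mw_i/(\rho p)$. Let $X$ be the candidate from (ii) for these $i,v$ and $q$. Lemma \ref{lem:cut} with $Q=P''\cap H_{i,v}$ gives $|R(X)|\leq 2y|H_{i,v}|/q$ and $g_A(X)\geq q/4$. Using $y/p=m^{-\theta}\rho$ and $w_i>m^\gamma\rho$, we conclude that the price of $X$ is at most
$$\frac{8y|H_{i,v}|}{q^2}\leq\frac{512\,\ell^2m\,(y/p)^3}{\rho w_i}\leq 512\,\ell^2m^{1-3\theta-\gamma}\rho=512\,\ell^2\rho\leq\sigma.$$
This is again a contradiction.
\end{proof}

It remains to pass from prices to covers, for which we use the standard greedy argument (see \cite{Wolsey}).

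\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general} and Corollary \ref{cor:submodular}]
It is enough to prove the corollary. Let $\opt$ be the minimum of $|R(X)|$ subject to $g(X)=k$. Suppose that for every value function we can find a family whose price is within a factor $\alpha$ of the minimum. Start with $A=\emptyset$. While $g(A)<k$, find such a family $X$ for $g_A$, and add it to $A$.

An optimal solution has price at most $\opt/(k-g(A))$ with respect to $g_A$. So a step which increases $g(A)$ by $\Delta$ adds at most $\alpha\cdot\opt\cdot\frac{\Delta}{k-g(A)}$ red elements. There are at most $m$ steps, and as $g$ is integer valued, the final family has at most $\alpha\cdot\opt\cdot(1+\frac12+\dots+\frac1k)$ red elements. The two bounds now follow from Theorem \ref{thm:price1} with $N=\lceil 3/\eps\rceil$ and from Theorem \ref{thm:price2}, respectively.
\end{proof}

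\section{Concluding remarks}

\subsection{Sets with many red elements}

Choosing $N$ optimally in Theorem \ref{thm:price1} gives the exponent $\frac14+O(\sqrt\eta)$ when every set has at most $m^\eta$ red elements. The dependence on $r$ enters mainly through Lemma \ref{lem:degrees}. That lemma loses a factor $\Lambda$ in order to control all but a $1/\Lambda$ fraction of the red elements of a set, and we apply it $N$ times. We do not know how to avoid this loss when a small fraction of the red elements of each optimal set accounts for most of the optimal cost. Still, we know of no instance suggesting that large sets make the problem harder.

\begin{conjecture}
For every $\eps>0$, Red-Blue Set Cover has a polynomial time $O(m^{1/4+\eps}\log k)$-approximation on all instances.
\end{conjecture}

The collection $\cF$ is polynomial in size, but the degree of this polynomial is doubly exponential in a power of $1/\eps$. It would be good to know whether an exponent $O(1/\eps)$, as in \cite{BCCFV}, is possible in the running time.

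\subsection{Deeper circuits}

Red-Blue Set Cover is the case of depth three in the Minimum Monotone Satisfying Assignment problem. For circuits of size $n$ and depth $t$, the algorithm of \cite{CMV} has ratio $\tilde O(n^{1-\delta_t})$, where $\delta_t$ is exponentially small in $t$. Theorem \ref{thm:main} handles depth three when all AND gates below the top one have bounded fan-in, which suggests the following question.

\begin{problem}
For each $t\geq 4$, determine the best approximation exponent for monotone circuits of depth $t$ in which all AND gates below the top one have bounded fan-in.
\end{problem}

\end{document}
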